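# The Millson theta lift by Cauchy's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Alfes-Neumann and Schwagenscheidt on the Millson theta lift, for all weights, levels and twists, and with arbitrary constant terms. The integrand of the lift factors as $F(z)Q(z)^{-k-1}dz\wedge dg$, where $g$ is constant on circles, horocycles or hypercycles. The CM values and the principal part are then residues, and the non-holomorphic part is a Gaussian integral. Harmonicity and the relation to the Shintani lift are read off from the result.

## 1. Introduction

Zagier [Z1] showed that traces of singular moduli are Fourier coefficients of modular forms of half-integral weight. Bruinier and Funke [BF] obtained such series as theta lifts. Alfes-Neumann and Schwagenscheidt [AS] studied the Millson lift $I^{\rm M}(F)$ of a harmonic weak Maass form $F$ of weight $-2k\le 0$. Their main theorem has three parts.

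1. $I^{\rm M}(F)$ is a harmonic weak Maass form of weight $\frac12-k$.
2. Its $\xi$-image is a multiple of the Shintani lift of $\xi_{-2k}F$, plus unary theta series if $k=0$ and $F$ has constant terms.
3. Its Fourier coefficients are explicit. They involve CM values of $R^k_{-2k}F$, cycle integrals of $\xi_{-2k}F$, and the principal parts of $F$.

In level one this is Theorem 1.1 of [AS]. The general form consists of their Theorems 4.3(1),(2), 5.1, 6.4 and Propositions 4.2, 6.2. Numbers refer to the arXiv version of May 2016.

**Previous proofs.** The case $k=0$ was introduced in [AGOR]. For odd $k$, the CM coefficients were computed with the Kudla–Millson kernel in [BO, A]. In level one and negative weight, the generating series was constructed from Poincaré series in [BGK]. Later work treats Shintani lifts of more general inputs [AS2, LZ] and Millson lifts of Maass cusp forms [St]. The only proof of the full theorem that I know is the one in [AS].

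**What is new.** The contribution of this note is the proof in §3. It compares with [AS] as follows.

| Step | In [AS] | Here |
|---|---|---|
| CM values | An auxiliary lift and a comparison theorem; spherical functions, a tabulated Laplace transform and Whittaker identities for even $k$; [BO, A] for odd $k$ | One residue, for all $k$ |
| Principal part | A Fourier transform in terms of erfc and Hermite polynomials | One residue |
| Cycle integrals | An induction with Kummer functions | One Gaussian integral |
| Parts 1 and 2 | Differential equations for the kernels and further applications of Stokes' theorem | Read off from part 3 |
| Twisting | A separate reduction | Part of the same computation |

Three ideas are borrowed. Lemma 2 is essentially Shintani's argument [Sh]. The use of Stokes' theorem in §3.4 follows [BF, AS], whose auxiliary function appears in incomplete gamma form in [BES]. Taylor expansion in the disc coordinate is classical [Z2, Prop. 17], and it is used for the Shintani kernel in [LZ].

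Section 3 quotes no result on theta functions or theta lifts. In §4 we add only the standard transformation law of the kernel.

Some constants in [AS] are misprinted, including three in Theorem 1.1. We prove the corrected statements and explain the differences in §5. We do not treat the supplementary results in §6.1 and §7 of [AS].

## 2. The Fourier expansion

Write $z=x+iy$, $\tau=u+iv$, $e(z)=e^{2\pi iz}$, $q^m=e(m\tau)$ and $d\mu=y^{-2}dx\wedge dy$. Put $\Gamma(s,w)=\int_w^\infty \lambda^{s-1}e^{-\lambda}d\lambda$. Throughout, $k\ge0$ is an integer and
$$t=4\pi v.$$
The letter $\delta$ denotes a positive constant that may change from line to line.

**The input.** Let $\Gamma$ be a congruence subgroup of $\mathrm{SL}_2(\mathbb Q)$, taken modulo $\pm1$, and let $M=\Gamma\backslash\mathbb H$. For each cusp $\ell$ of $M$, choose $\sigma_\ell\in \mathrm{SL}_2(\mathbb Z)$ with $\sigma_\ell\infty=\ell$, and let $\alpha_\ell$ be its width. Removing the neighbourhoods $\sigma_\ell\{y>T\}$ from $M$ gives $M_T$.

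Let $F\in H^+_{-2k}(\Gamma)$. Thus $F$ is smooth of weight $-2k$, the function
$$G=\xi_{-2k}F=2iy^{-2k}\,\overline{\partial_{\bar z}F}$$
is a cusp form of weight $2k+2$, and
$$F_\ell:=F|_{-2k}\sigma_\ell=\sum_{n\le0}a_\ell(n)e(nz)+O(e^{-\delta y}),\tag{1}$$
with a finite sum over $n\in\alpha_\ell^{-1}\mathbb Z$. Let $R_\kappa=2i\partial_z+\kappa/y$ and $R^kF=R_{-2}\cdots R_{-2k}F$.

**Quadratic forms.** We view $Q=[a,b,c]$ as the polynomial $az^2+bz+c$ and put
$$D=D(Q)=b^2-4ac,\qquad p=p_Q(z)=\frac{a|z|^2+bx+c}{y},\qquad r=r_Q(z)=\frac{|Q(z)|^2}{y^2}=p^2+D.$$
The group $\mathrm{SL}_2(\mathbb R)$ acts by $Q\circ\gamma=Q|_{-2}\gamma$, and $p_{Q\circ\gamma}(z)=p_Q(\gamma z)$. Let $\Gamma_Q$ be the stabilizer of $Q$ in $\Gamma$.

If $D<0$, let $z_Q$ be the root of $Q$ in $\mathbb H$. If $D>0$, put
$$\mathcal C(G,Q)=\int_{\Gamma_Q\backslash\{p=0\}}G(z)Q(z)^k\,dz .$$
As in [AS], the geodesic $\{p=0\}$ is oriented so that $dz/Q(z)<0$. For $D\le 0$ put $\mathcal C(G,Q)=0$.

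**The lift.** Let $\phi$ be a $\Gamma$-invariant function on rational forms that is supported on a lattice and periodic under a sublattice of finite index. This covers both lattice cosets and genus characters. Define
$$\theta_\phi(\tau,z)=2t^{k+1}\sum_Q\phi(Q)\,p\,\Big(\frac{\overline{Q(z)}}{y^2}\Big)^{k}e^{-tr}q^{-D},\qquad 
I_\phi(\tau)=\lim_{T\to\infty}\int_{M_T}F(z)\theta_\phi(\tau,z)\,d\mu .$$
In the coordinate at the cusp $\ell$, the integrand is $F_\ell\,\theta_{\phi_\ell}\,d\mu$, where $\phi_\ell(Q)=\phi(Q\circ\sigma_\ell^{-1})$. Fix $\beta>0$ such that every $\phi_\ell[a,b,c]$ has period $\beta$ in $c$. For rational $b\neq0$ and $n\in\alpha_\ell^{-1}\mathbb Z$, define the finite sum
$$S_\ell(b,n)=\sum_{c\in\mathbb Q/b\alpha_\ell\mathbb Z}\phi_\ell[0,b,c]\,e(-nc/b).$$

**Theorem 1.** *The limit $I_\phi$ exists locally uniformly in $\tau$, and*
$$I_\phi(\tau)=\sum_{D}A^+(D)\,q^{-D}+\sum_{D>0}A^-(D)\,W(D)\,q^{-D},\qquad W(D)=\sqrt\pi\,\frac{\Gamma(k+\frac12,4\pi Dv)}{D^{k+1/2}}.\tag{2}$$
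*With $Q$ running over the $\Gamma$-classes of discriminant $D$, the coefficients are*
$$A^+(D)=\frac{2\pi}{(-2)^k|D|^{(k+1)/2}}\sum_{Q}\phi(Q)\operatorname{sgn}(a)^{k+1}\frac{R^kF(z_Q)}{|\Gamma_Q|}\qquad(D<0),\tag{3}$$
$$A^+(0)=k!\sum_\ell\alpha_\ell\, a_\ell(0)\sum_{c>0}\frac{\phi_\ell[0,0,c]-(-1)^k\phi_\ell[0,0,-c]}{c^{k+1}},\tag{4}$$
$$A^+(D)=-\sum_\ell\sum_{b^2=D}\Big(\frac{2\pi i}{b}\Big)^{k+1}\sum_{n<0}n^ka_\ell(n)S_\ell(b,n)\qquad(D>0),\tag{5}$$
$$A^-(D)=\sum_Q\phi(Q)\,\overline{\mathcal C(G,Q)}-\mathbf 1_{k=0}\;i\sum_\ell a_\ell(0)\sum_{b^2=D}\operatorname{sgn}(b)S_\ell(b,0).\tag{6}$$
*We have $A^+(D)=0$ for large $D$, and $A^\pm(D)=O(e^{\eta|D|})$ for every $\eta>0$. The function $I_\phi$ is harmonic of weight $\frac12-k$, and*
$$\xi_{1/2-k}I_\phi=-\sqrt\pi\,(4\pi)^{k+1/2}\sum_{D>0}\overline{A^-(D)}\,q^D.\tag{7}$$

## 3. Proof of Theorem 1

### 3.1. The integrand

Differentiating $p$ gives $\partial_{\bar z}p=Q(z)/(2iy^2)$, that is,
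$$dp\wedge dz=Q(z)\,d\mu.\tag{8}$$
For $Q\ne0$ put
$$\omega_Q=\frac{F(z)\,dz}{Q(z)^{k+1}},\qquad g_Q=\Gamma(k+1,tr).$$
We have $dg_Q=-2t^{k+1}r^ke^{-tr}p\,dp$ and $r/Q=\overline Q/y^2$. So (8) and the definition of $G$ give
$$2t^{k+1}F\,p\,(\overline Q/y^2)^ke^{-tr}\,d\mu=\omega_Q\wedge dg_Q,\qquad\qquad d\omega_Q=-r^{-k-1}\,dp\wedge\overline{GQ^k\,dz}.\tag{9}$$
The first form is the summand of the lift. Both forms are multiples of $dp$, so we integrate along the level curves of $p$.

**Lemma 2.** *Let $Q\neq0$ be rational. The integral of $GQ^kdz$ over any level curve of $p$ in $\Gamma_Q\backslash\mathbb H$, oriented by $dz/Q<0$, equals $\mathcal C(G,Q)$. Hence, whenever the left side converges absolutely,*
$$\int_{\Gamma_Q\backslash\mathbb H}f(p)\,dp\wedge GQ^kdz=\begin{cases}-\mathcal C(G,Q)\int_{\mathbb R}f(p)\,dp,&D>0,\\ 0,&D\le0.\end{cases}\tag{10}$$

*Proof.* If $D<0$, put $w=(z-z_Q)/(z-\bar z_Q)$. Then $r=4|D||w|^2/(1-|w|^2)^2$. The level curves are circles, and the integral vanishes by Cauchy's theorem.

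If $D=0$, move the rational double root to $\infty$. Then $Q=c$ and $p=c/y$. The level curves are closed horocycles, and the integral vanishes because $G$ has no constant term.

If $D>0$, use $\mathrm{SL}_2(\mathbb R)$ to arrange $Q=-\sqrt D\,z$. The level curves are the rays from $0$ to $\infty$. Either $\Gamma_Q$ is generated by a dilation, and the rays become homotopic loops, or $\Gamma_Q$ is trivial and $0,\infty$ are cusps, at which $G$ decays exponentially in closed sectors. In both cases Cauchy's theorem shows that the integral is independent of the ray.

Now (10) follows from Fubini's theorem. The minus sign appears because $dp\wedge dz/Q=d\mu$ is positive. ∎

### 3.2. Convergence

Put
$$\|Q\|^2=r-\tfrac12D=\tfrac12(p^2+r)=a^2y^2+\tfrac12(2ax+b)^2+Q(x)^2/y^2 .$$
Let $s>0$ and $y\ge1$, and let $Q$ run over a rational lattice. Summing over $c$, then $b$, then $a$ gives
$$\sum_Qe^{-s\|Q\|^2}=O(y),\qquad\sum_{a\ne0}e^{-s\|Q\|^2}=O(e^{-\delta y^2}),\tag{11}$$
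uniformly in $x$. The terms of $\theta_{\phi_\ell}$ are $O(e^{-t\|Q\|^2/2})$, so those with $a\neq0$ contribute $O(e^{-\delta y^2})$.

For $Q=[0,b,c]$ we have $p=(bx+c)/y$ and $Q(z)=y(p+ib)$. The corresponding term is $\phi_\ell(Q)$ times
$$2t^{k+1}y^{-k}\,e^{-tb^2}q^{-b^2}\cdot p(p-ib)^ke^{-tp^2}.$$
Sum the last factor over $c$ in a class modulo $\beta$. By Poisson summation the result is
$$\frac y\beta\int_{\mathbb R}p(p-ib)^ke^{-tp^2}dp+O\big((1+|b|)^ke^{-\delta y^2}\big),$$
and the integral vanishes if $k=0$. Since $|e^{-tb^2}q^{-b^2}|=e^{-tb^2/2}$, we can sum over $b$. Locally uniformly in $\tau$, we get
$$\theta_{\phi_\ell}=B_\ell(\tau)\,y^{1-k}+O(e^{-\delta y^2}),\qquad B_\ell=0\ \text{ if }k=0 .$$
By (1), it follows that $\int_0^{\alpha_\ell}F_\ell\,\theta_{\phi_\ell}\,dx$ is bounded for $y\ge 1$, and hence integrable against $dy/y^2$.

So $I_\phi$ exists locally uniformly, and it is continuous and periodic in $u$. By (9), its coefficient of $q^{-D}$ is
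$$A(D,v)=\lim_{T\to\infty}\int_{M_T}\ \sum_{Q\ne0,\ D(Q)=D}\phi(Q)\,\omega_Q\wedge dg_Q .\tag{12}$$
We now fix $D$ and $v$ and compute this.

### 3.3. The case $D<0$: a residue at the CM point

Here $a\ne0$ at every cusp, so (12) converges absolutely by (11). Unfolding gives
$$A(D,v)=\sum_{Q\bmod\Gamma}\frac{\phi(Q)}{|\Gamma_Q|}\int_{\mathbb H}\omega_Q\wedge dg_Q.$$
Let $J$ be the counterclockwise integral of $\omega_Q$ over a level circle. By (9) and Lemma 2, the form $d\omega_Q$ has integral zero between any two such circles. So $J$ does not depend on the circle. As $g_Q$ decreases from $k!$ at the centre to $0$ at infinity,
$$\int_{\mathbb H}\omega_Q\wedge dg_Q=k!\,J .$$

To find $J$, write $z_0=z_Q$, $y_0=\operatorname{Im}z_0$, $w=(z-z_0)/(z-\bar z_0)$ and $f=(z-\bar z_0)^{-2k}F$. Then
$$Q=aw(z-\bar z_0)^2,\qquad (z-\bar z_0)^2\partial_z=2iy_0\,\partial_w,\qquad \omega_Q=\frac{f\,dw}{2iy_0\,a^{k+1}w^{k+1}} .$$
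Expand $f$ in $w,\bar w$ to order $k$ and shrink the circle. Only the monomial $w^k$ contributes, so
$$k!\,J=\frac{\pi}{y_0a^{k+1}}\,\partial_w^kf\big|_{w=0}.$$

With $Y=z-\bar z$ we have $R_\kappa=2iY^{-\kappa}\partial_zY^\kappa$, and therefore $R^kF=(2iY^2\partial_z)^k(Y^{-2k}F)$. Since $\partial_z\bar z=0$, we may replace $Y$ by $z-\bar z_0$ when evaluating at $z_0$. This gives $R^kF(z_0)=(-4y_0)^k\partial_w^kf|_{w=0}$. Hence
$$k!\,J=\frac{2\pi\,R^kF(z_0)}{(-2)^k(2ay_0)^{k+1}} .$$
Since $2ay_0=\operatorname{sgn}(a)\sqrt{|D|}$, this proves (3).

### 3.4. The case $D\ge0$: the interior term

A nonzero $Q$ with $D\geq 0$ has only real roots. So $\omega_Q$ is smooth on $\mathbb H$, and for $y\ge1$ the value $|Q(z)|$ is at least the modulus of the first nonzero coefficient of $Q$. On a lattice this gives
$$g_QQ^{-k-1}=O(e^{-t\|Q\|^2/2})\qquad(y\ge1).\tag{13}$$
The $\Gamma$-invariant series $\sum_Q\phi(Q)g_Q\omega_Q$, taken over the same $Q$ as in (12), converges locally uniformly with its derivatives. Since $\omega_Q\wedge dg_Q=g_Q\,d\omega_Q-d(g_Q\omega_Q)$, Stokes' theorem gives
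$$A(D,v)=\int_M\sum_Q\phi(Q)\,g_Q\,d\omega_Q+\lim_{T\to\infty}\sum_\ell\int_{iT}^{iT+\alpha_\ell}F_\ell\sum_Q\phi_\ell(Q)\frac{g_Q}{Q^{k+1}}\,dz.\tag{14}$$

The first term converges absolutely by (11) and (13), because $d\omega_Q=-\overline G\,y^{2k+2}Q^{-k-1}d\mu$ and $G$ is a cusp form. Unfold it and apply (9) and (10). For $D=0$ the result is zero. For $D>0$, use $r^{-k-1}\Gamma(k+1,tr)=\int_t^\infty s^ke^{-sr}ds$ to get
$$\int_{\mathbb R}\frac{\Gamma(k+1,t(p^2+D))}{(p^2+D)^{k+1}}\,dp=\int_t^\infty s^ke^{-sD}\sqrt{\frac\pi s}\,ds=W(D).\tag{15}$$
So the first term of (14) equals $W(D)\sum_{Q\bmod\Gamma}\phi(Q)\overline{\mathcal C(G,Q)}$. This gives the first part of (6).

### 3.5. The case $D\ge0$: a residue at the cusp

By (1), (11) and (13), the forms with $a\ne0$ contribute nothing to the limit in (14). Fix $\ell$ and consider $Q=[0,b,c]$ with $b^2=D$.

**Suppose $D>0$.** Translation by $\alpha_\ell$ sends $c$ to $c+b\alpha_\ell$. So the integral unfolds to
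$$\sum_{b^2=D}\ \sum_{c\bmod b\alpha_\ell}\phi_\ell[0,b,c]\int_{\mathbb R+iT}F_\ell\,\frac{g_Q}{Q^{k+1}}\,dz .$$
Substitute $z=Tw-c/b$. On the line $\operatorname{Im}w=1$ we have $r=b^2|w|^2=b^2w(w-2i)$, which is holomorphic in $w$. The last integral becomes
$$\frac{1}{b^{k+1}T^{k}}\int_{\mathbb R+i}F_\ell(Tw-c/b)\,H(w)\,dw,\qquad H(w)=\frac{\Gamma\big(k+1,\,tD\,w(w-2i)\big)}{w^{k+1}} .\tag{16}$$
The function $\Gamma(k+1,s)$ is $e^{-s}$ times a polynomial, and it equals $k!+O(s^{k+1})$ at $s=0$. Hence $H$ has Gaussian decay in horizontal strips, and $H(w)-k!\,w^{-k-1}$ is entire.

Insert (1) into (16). The error term contributes $O(e^{-\delta T})$. The term of index $n\le 0$ contributes $a_\ell(n)e(-nc/b)\,b^{-k-1}$ times
$$K_n=T^{-k}\int_{\mathbb R+i}e(nTw)H(w)\,dw .$$

For $n<0$, move the contour to $\mathbb R-i$, where $|e(nTw)|=e^{2\pi nT}\to0$. The residue at $w=0$ is $(2\pi inT)^k$. So $K_n\to-(2\pi i)^{k+1}n^k$, which proves (5).

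For $n=0$ and $k>0$ we have $K_0\to0$. For $n=k=0$, put $w=i+p/b$. The odd part of the integrand cancels, and (15) gives
$$\frac{K_0}{b}=\frac1{|b|}\int_{\mathbb R}\frac{(p-ib)\,e^{-t(p^2+D)}}{p^2+D}\,dp=-i\operatorname{sgn}(b)\,W(D).$$
This gives the second part of (6).

**Suppose $D=0$.** Then $Q=c$, and $g_Q$ is constant on the line $y=T$. The boundary integral is
$$\big(\alpha_\ell a_\ell(0)+O(e^{-\delta T})\big)\sum_{c>0}\frac{\phi_\ell[0,0,c]-(-1)^k\phi_\ell[0,0,-c]}{c^{k+1}}\;\Gamma(k+1,tc^2/T^2).$$
The series converges without the gamma factors. For $k=0$ this follows from Dirichlet's test, since the numerator is odd and periodic. The gamma factors are monotone in $c$, bounded by $k!$, and tend to $k!$ as $T\to\infty$. By Abel's test we may take the limit termwise, which proves (4).

### 3.6. Conclusion

Replacing $c$ by $c+\beta$ shows that $S_\ell(b,n)=e(-n\beta/b)S_\ell(b,n)$. So $S_\ell(b,n)=0$ when $|b|>\beta|n|>0$, and $A^+(D)=0$ for large $D$.

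For each $v>0$, the Fourier coefficients $A(D,v)e^{2\pi Dv}$ of the continuous function $u\mapsto I_\phi(u+iv)$ are bounded. Also $W(D)\gg_v e^{-2tD}$ by (15). Since $v$ can be arbitrarily small, $A^\pm(D)=O(e^{\eta|D|})$ for every $\eta>0$.

The series (2) therefore converges locally uniformly with all derivatives, and it represents $I_\phi$. Applying $\xi_{1/2-k}$ termwise gives (7). The right side of (7) is holomorphic, so $\Delta_{1/2-k}I_\phi=-\xi_{3/2+k}\,\xi_{1/2-k}I_\phi=0$. ∎

## 4. The theorem of Alfes-Neumann and Schwagenscheidt

It remains to translate notation and to recall the transformation law of the kernel.

### 4.1. Arbitrary level

In [AS], $L$ is an even lattice of rational matrices $X=\left(\begin{smallmatrix}x_2&x_1\\x_3&-x_2\end{smallmatrix}\right)$ with quadratic form $N\det X$. The group $\Gamma$ preserves every coset $h\in L'/L$. To $X$ corresponds the form $Q=Q_X=N[x_3,-2x_2,-x_1]$, of discriminant $D=-4N\det X$. In our notation, the $h$-components of their two lifts are
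$$I^{\rm M}_h(F)=-\frac{v^{k+1}}{\sqrt N}\lim_{T\to\infty}\int_{M_T}F\sum_{X\in L+h}p\,(\overline Q/y^2)^ke^{-\pi vr/N}q^{-D/4N}\,d\mu,$$
$$I^{\rm Sh}_h(G)=\sqrt v\int_MG\sum_{X\in L+h}Q^{k+1}e^{-\pi vp^2/N}q^{D/4N}\,d\mu .$$
In this untwisted case, put $\Delta=1$ and let $\phi$ be the indicator function of $\{Q_X:X\in L+h\}$.

In the twisted case, $\Gamma=\Gamma_0(N)$ and $L=\{X:Nx_1,x_2,x_3\in\mathbb Z\}$. One fixes a fundamental discriminant $\Delta\equiv\nu^2\pmod{4N}$. The sums run over those $X\in L+\nu h$ with $N\det X/\Delta\equiv N\det h\pmod 1$, weighted by the genus character $\chi_\Delta(X)$. This weight is $\Gamma_0(N)$-invariant and periodic modulo $\Delta L$, and we take it as $\phi(Q_X)$. Moreover, $N$ is replaced by $N/|\Delta|$ in the kernels, which divides $Q_X$ by $|\Delta|$.

In both cases,
$$I^{\rm M}_h(F,\tau)=-\frac{N^{k+1/2}\sqrt{|\Delta|}}{2\pi^{k+1}}\;I_\phi\Big(\frac{\tau}{4N|\Delta|}\Big).\tag{17}$$
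The Shintani integral converges absolutely by (11). Unfolding it and applying (8) and (10) with a Gaussian $f$ gives
$$I^{\rm Sh}_h(G,\tau)=-\frac{\sqrt N}{|\Delta|^{k+1/2}}\sum_{Q\bmod\Gamma}\phi(Q)\,\mathcal C(G,Q)\,q^{D/(4N|\Delta|)} .\tag{18}$$

We use two standard facts about the kernel, as does [AS].

* **[Bo, Thm. 4.1].** Let $L$ be an even lattice of signature $(b^+,b^-)$. Its Siegel theta function with a harmonic polynomial of bidegree $(m^+,m^-)$ transforms with weight $(\frac{b^+}2+m^+,\frac{b^-}2+m^-)$ for the Weil representation $\rho_L$.
* **[AE, Prop. 3.2].** Let $\tilde\rho_L=\rho_L$ if $\Delta>0$ and $\tilde\rho_L=\bar\rho_L$ if $\Delta<0$. The map sending $h$ to the above weight function on $L'/\Delta L$ intertwines $\tilde\rho_L$ with the Weil representation of $(\Delta L,\,N\det/|\Delta|)$.

Since $-D=p^2-|Q(z)/y|^2$, the polynomial $p\,\overline{Q(z)}^k$ is harmonic of bidegree $(1,k)$. Its theta function has weight $(\frac32,k+1)$. After multiplication by $v^{k+1}$, the Millson kernel has weight $\frac12-k$ for $\tilde\rho_L$.

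**Corollary 3.** *For every $k\ge0$ and $F\in H^+_{-2k}(\Gamma)$, the twisted or untwisted lift $I^{\rm M}(F)$ lies in $H^+_{1/2-k,\tilde\rho_L}$. Its Fourier expansion is given by (2)–(6) and (17). Moreover,*
$$\xi_{1/2-k}I^{\rm M}_h(F)=-\frac{\sqrt{|\Delta|}}{2\sqrt N}\,I^{\rm Sh}_h(\xi_{-2k}F)+\mathbf 1_{k=0}\,\frac i2\sum_\ell\alpha_\ell\,\overline{a_\ell(0)}\sum_b m_\ell(b)\,b\,q^{b^2/(4N|\Delta|)},$$
*where $m_\ell(b)=\beta^{-1}\sum_{c\bmod\beta}\phi_\ell[0,b,c]$ is periodic in $b$. If $F$ is weakly holomorphic, with vanishing constant terms when $k=0$, then $I^{\rm M}(F)$ is weakly holomorphic.*

*Proof.* The lift inherits the transformation law of the kernel. Theorem 1 gives harmonicity and the growth condition. By (7) and (17),
$$\xi_{1/2-k}I^{\rm M}_h(F)=\frac1{2|\Delta|^k}\sum_{D>0}\overline{A^-(D)}\,q^{D/(4N|\Delta|)} .$$
Now compare (6) with (18), using $S_\ell(b,0)=|b|\,\alpha_\ell\,m_\ell(b)$. ∎

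For $\Delta=1$ and $D=-4Nm$, our formulas are the terms of [AS, Thm. 5.1]:

* Formula (3) gives the CM traces. Their set $L^+_{m,h}$ corresponds to $a<0$.
* Formula (5) gives the complementary trace. The two signs of $b$ correspond to the two ends of an infinite geodesic, and $-c/b$ is its "real part".
* Formula (4) gives the Hurwitz zeta values, since $c$ runs over an arithmetic progression.
* Formula (6) gives the non-holomorphic part, including the extra terms for $k=0$.

### 4.2. Level one

Let $N=1$ and $(-1)^k\Delta<0$. The map $(f_0,f_1)\mapsto f_0(4\tau)+f_1(4\tau)$ sends $H^+_{1/2-k,\tilde\rho_L}$ to the Kohnen plus space in $H^+_{1/2-k}(\Gamma_0(4))$; see [EZ, §5]. By (17), the resulting scalar lift is
$$I^{\rm M}_\Delta(F,\tau)=-\frac{\sqrt{|\Delta|}}{2\pi^{k+1}}\,I_{\chi_\Delta}(\tau/|\Delta|),\tag{19}$$
where $\chi_\Delta$ is supported on the integral forms with $D/\Delta\equiv0,1\pmod4$.

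For $d>0$, let $\mathbf t^+_\Delta(d)$ be the sum of $\chi_\Delta(Q)R^kF(z_Q)/|\Gamma_Q|$ over the positive definite classes of discriminant $-d|\Delta|$. Let $\mathbf t_\Delta(d)$ be the sum of $\chi_\Delta(Q)\mathcal C(G,Q)$ over the classes of discriminant $d|\Delta|$. By (18), the scalar Shintani lift is
$$I^{\rm Sh}_\Delta(G)=-|\Delta|^{-k-1/2}\sum_{d>0}\mathbf t_\Delta(d)\,q^d.$$
Write $a^+(n)=a_\infty(n)$. Put $\epsilon=1$ if $\Delta>0$ and $\epsilon=i$ if $\Delta<0$.

**Corollary 4** ([AS, Thm. 1.1]). *Let $F\in H^+_{-2k}(\mathrm{SL}_2(\mathbb Z))$ with $a^+(0)=0$.*

1. *The lift $I^{\rm M}_\Delta(F)$ lies in the plus space of $H^+_{1/2-k}(\Gamma_0(4))$. It is weakly holomorphic if $F$ is.*
2. *We have $\xi_{1/2-k}I^{\rm M}_\Delta(F)=-4^k\sqrt{|\Delta|}\;I^{\rm Sh}_\Delta(\xi_{-2k}F)$.*
3. *The Fourier expansion is*

$$\begin{aligned}I^{\rm M}_\Delta(F,\tau)={}&(-1)^{k+1}\sum_{d>0}\frac2{\sqrt d}\Big(\frac1{2\pi\sqrt{|\Delta|d}}\Big)^k\mathbf t^+_\Delta(d)\,q^d\\
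&-2i\epsilon\Big(\frac1{2\pi i|\Delta|}\Big)^k\sum_{m>0}\sum_{n<0}\Big(\frac\Delta n\Big)a^+(nm)(4\pi n)^k\,q^{-|\Delta|m^2}\\
&-\sum_{d>0}\frac{\overline{\mathbf t_\Delta(d)}}{2(\pi d)^{k+1/2}|\Delta|^k}\,\Gamma(k+\tfrac12,4\pi dv)\,q^{-d}.\end{aligned}$$

*Proof.* Parts 1 and 2 follow from Corollary 3, since the substitution $\tau\mapsto4\tau$ multiplies $\xi_{1/2-k}$ by $4^{k+1/2}$.

For part 3, insert Theorem 1 into (19). As $\chi_\Delta(-Q)=(-1)^{k+1}\chi_\Delta(Q)$, the forms $Q$ and $-Q$ contribute equally to (3) and (5). Formulas (3) and (6) give the first and third lines.

In (5) only $b=\pm|\Delta|m$ with $m\in\mathbb Z_{>0}$ occurs, because $\Delta$ is fundamental. For such $b$ we have $\chi_\Delta[0,b,c]=(\frac\Delta c)$. So $S_\infty(|\Delta|m,\cdot)$ is supported on the multiples of $m$, and the classical Gauss sum gives
$$S_\infty(|\Delta|m,nm)=m\,\epsilon\sqrt{|\Delta|}\,\Big(\frac{\Delta}{-n}\Big)=(-1)^{k+1}m\,\epsilon\sqrt{|\Delta|}\,\Big(\frac\Delta n\Big).$$
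This gives the second line. ∎

## 5. The constants

Corollary 4 differs from Theorem 1.1 in the May 2016 version of [AS] in three constants. I have not compared the journal version.

**The sign $(-1)^{k+1}$ in the first line** is missing there. It is forced by their own Theorem 5.1, in which $L^+_{m,h}$ corresponds to negative definite forms. As a check, take $k=0$, $\Delta=-3$ and $F=j-744$. Corollary 4 gives $-2(q^{-3}-248q+\cdots)$, a multiple of Zagier's form $f_3$ [Z1]. Without the sign, the two terms would not match $f_3$.

**The power $|\Delta|^{k}$ dividing the cycle integrals** is printed as $|\Delta|^{k/2}$. The same misprint occurs in their expansion of $I^{\rm Sh}_\Delta$ and in their Theorem 6.4. Replacing $N$ by $N/|\Delta|$ divides $Q_X^k$ by $|\Delta|^k$.

**The constant $-4^k\sqrt{|\Delta|}$ in part 2** is printed as $-\frac12\sqrt{|\Delta|}$. The latter is the correct constant for the vector-valued lifts, before the substitution $\tau\mapsto4\tau$.

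Finally, the factor $\Gamma(\frac12-k,\cdot)$ in the statements of their Theorems 5.1 and 6.4 should read $\Gamma(\frac12+k,\cdot)$, as it does in their proof.
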